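# A short proof of low regularity well-posedness for deep gravity waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan proved that two-dimensional deep gravity waves with constant vorticity are locally well-posed in $\mathcal H^s$, $s\ge 3/4$, when certain control norms are small. We prove this theorem without normal form corrections or paradifferential operators, using two exact identities for the projected material derivative. The proof also replaces smallness by the usual nondegeneracy conditions and gives unconditional uniqueness.

## 1. Introduction

### The equations

We work on $\mathbb R$ or $\mathbb T$ and write $\partial=\partial_\alpha$. Let $P$ and $\bar P$ project onto frequencies $\xi<0$ and $\xi>0$. Let $\langle\cdot\rangle$ be the mean on $\mathbb T$, and zero on $\mathbb R$. A function is *holomorphic* if its spectrum lies in $\xi\le0$. Put
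$$\delta_h\phi=\phi(\cdot+h)-\phi,\qquad \{\phi,\psi\}=\frac i{2\pi}\int_{\mathbb R}\frac{\delta_h\phi\,\delta_h\psi}{h^2}\,dh .$$

Fix the gravity $g>0$ and the vorticity $\gamma\in\mathbb R$. The unknown is a holomorphic pair $\mathbf x=(W,R)$. Set
$$Z=\alpha+W,\qquad \mathbf W=W_\alpha,\qquad p=1/Z_\alpha,\qquad Y=1-p,$$
$$U=R-\tfrac{i\gamma}2W,\qquad V=\bar R+\gamma\Im W=\bar U-\tfrac{i\gamma}2W .$$
The equations are
$$D_tZ=V,\qquad D_tR=ig-iap+\gamma\Im R,\qquad D_t=\partial_t+b\partial,\tag{1}$$
with real coefficients
$$b=2\Re P(\bar pU)+\Re\langle pV\rangle,\qquad a=G-i\{U,\bar U\},\qquad G=g+\gamma\Re R+\tfrac{i\gamma^2}4\{W,\bar W\}.\tag{2}$$

On $\mathbb R$, $P(\bar pU)$ means $U-P(\bar YU)$. In the notation of [7, 9], $b=\underline b$ and $a=g+\underline a$; the latter follows from (3) below. Wan's system is (1) with the first equation differentiated in $\alpha$. On $\mathbb T$ we use the usual normalization $\Re\langle W\rangle=\langle R\rangle=0$, which (1) preserves.

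Write
$$N_s=\|(\mathbf W,R)\|_{\mathcal H^s}=\|\langle D\rangle^s(\mathbf W,R)\|_{L^2\times\dot H^{1/2}} .$$

### Previous results

Well-posedness in $\mathcal H^1$ is due to Hunter, Ifrim and Tataru [5] for $\gamma=0$, and to Ifrim and Tataru [7] for $\gamma\ne0$. Ai, Ifrim and Tataru [1] reached $s=3/4$ for $\gamma=0$ by introducing balanced energy estimates. The best result I know for $\gamma\neq0$ is Wan's [9, Theorem 1.4]:

> For $s\ge3/4$, the system is locally well-posed for data $(\mathbf W,R)\in\mathcal H^s\cap\dot{\mathcal H}^{-1/4}$ whose control norms $\underline A,\underline A^\sharp$ are small. The solution continues while these norms stay small and $\underline A_{1/4}(\gamma^{1/4}+\underline A_{1/4})\in L^1_t$.

The continuation statement in [9] says "bounded", while its proof says "small". Theorem 1 allows any bound, provided the Taylor sign condition holds uniformly.

The proof in [9] builds on the paradifferential calculus of [1]. It uses several successive normal form corrections, some with dozens of terms. I know of no other proof.

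### The result

Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$, and zero on $[2,\infty)$. The indices $\lambda,\mu,\nu,\Lambda$ range over $\{1,2,4,\dots\}$. Write
$$\phi_{\le\lambda}=\chi(D/\lambda)\phi=\sum_{\mu\le\lambda}\phi_\mu,\qquad \|\phi\|_{B^\sigma}^2=\sum_\lambda\lambda^{2\sigma}\|\phi_\lambda\|_\infty^2 .$$
Let $\mathcal X^s$ be the space of holomorphic pairs with finite norm
$$\|\mathbf x\|_{\mathcal X^s}=\|W\|_\infty+\|R\|_4+N_s ,$$
where $W$ vanishes at infinity in the case of $\mathbb R$. Call $\mathbf x$ *admissible* if $p$ is bounded and holomorphic and $\inf a>0$. Solutions are required to be admissible at each time. Our control quantities are
$$\beta=\|W\|_\infty+\|\mathbf W\|_\infty+\|p\|_\infty+\|1/a\|_\infty+\|R\|_{B^{1/2}},\qquad \kappa=1+\|\mathbf W\|_{B^{1/4}}+\|R\|_{B^{3/4}} .$$
By Bernstein's inequality, $\kappa\lesssim1+\|\mathbf x\|_{\mathcal X^{3/4}}$.

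**Theorem 1.** *Let $s\ge3/4$, and let $\mathbf x_0\in\mathcal X^s$ be admissible with $\beta(\mathbf x_0)+\|\mathbf x_0\|_{\mathcal X^{3/4}}\le M_0$.*

1. *System (1) has a solution in $C([0,T];\mathcal X^s)$ with datum $\mathbf x_0$, where $T=T(M_0)>0$. It satisfies $N_s(t)\le C(M_0,s)N_s(0)$.*
2. *The solution is unique in $C([0,T];\mathcal X^{3/4})$. In $C([0,T];\mathcal X^s)$, it is a limit of smooth solutions and depends continuously on $\mathbf x_0\in\mathcal X^s$.*
3. *The solution continues as long as $\beta$ stays bounded and $\kappa\in L^2_t$.*

**Theorem 1 contains Wan's theorem.** For fixed $\gamma\neq0$, the definitions in [9] give
$$\|W\|_\infty+\|\mathbf W\|_\infty+\|Y\|_\infty+\|R\|_{B^{1/2}}+\||D|^{-1}W\|_\infty\lesssim\underline A,$$
$$\|R\|_4+\||D|^{-1/4}R\|_4\lesssim\underline A^\sharp,\qquad \kappa\lesssim1+\underline A+\underline A_{1/4}.$$
So Wan's data lie in $\mathcal X^s$. Small $\underline A$ gives $\|\mathbf W\|_\infty\le\frac12$ and, by (16), $a\ge g/2$. Hence the data are admissible with bounded $\beta$. When $\underline A$ and $\underline A^\sharp$ are bounded, interpolation with the two negative-order norms turns $\mathcal H^s$ convergence into $\mathcal X^s$ convergence. (On $\mathbb T$, the mean level of the surface is part of the datum.) Finally, (24) shows that $\dot{\mathcal H}^{-1/4}$ regularity persists.

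### What is new

The main new ingredient is Lemma 4. After one explicit substitution, the linearized equations have an exact source consisting of two double commutators and one Hankel term. This gives a balanced estimate in $L^2\times\dot H^{1/2}$ for large data. The balanced linear estimates in [1, 9] are set in $\dot{\mathcal H}^{1/4}$.

The other ingredient is Lemma 2. For $\gamma=0$ it is Wu's identity [10, Proposition 2.2], found in her work on long-time existence. The use of the operator $PD_t$ also comes from that work. We show that vorticity adds one harmless term, and that the identity yields balanced estimates at every integer level.

Fractional $s$ and the continuation criterion then follow by regularization, in the manner of [2, 3, 6]. We neither use nor reprove the fractional energy functionals of [9, Theorem 1.3].

Call $\mathbf x$ *smooth* if all $N_n$ are finite, and so is
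$$|\mathbf x|:=\|W\|_2+\|R\|_{\dot H^{-1/2}} .$$
A set of smooth pairs is *bounded* if each of these norms is bounded on it. Smooth pairs are dense in $\mathcal X^s$. Besides textbook Sobolev product and composition estimates, we use only the following result.

**Theorem A** ([7, Theorem 1 and the comments after it]). *Smooth admissible data have unique smooth local solutions. For a bounded set of such data with bounded $\beta$, the existence time is uniform and the solutions stay in a bounded set.*

In [7] the low-frequency condition is $Q\in\dot H^{1/2}$, where $Q_\alpha=RZ_\alpha$. It is equivalent to $R\in\dot H^{-1/2}$ by the remark after (14).

In Sections 2–5 all solutions are smooth. Implicit constants may depend on $g$, $\gamma$, Sobolev indices, and an upper bound for $\beta$.

## 2. The identities

Define $\{\phi,\psi,X\}$ by inserting a third factor $\delta_hX$ in the integral for $\{\phi,\psi\}$. Put
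$$\mathcal C(\phi,\psi)X=\{\phi,\psi,X\}+\{\phi,\psi\}X=\frac i{2\pi}\int\frac{\delta_h\phi\,\delta_h\psi}{h^2}X(\cdot+h)\,dh .$$
We have $\partial\bar P=\frac12(\partial+i|D|)$ and $|D|\phi=-\frac1\pi\,\mathrm{p.v.}\!\int h^{-2}\delta_h\phi\,dh$. Hence $\mathcal C(\phi,\psi)=[[\partial P,\phi],\psi]$, and
$$\begin{aligned}\{\phi,\psi\}&=\phi\,\partial\bar P\psi+\psi\,\partial\bar P\phi-\partial\bar P(\phi\psi),\\ \{\phi,\psi X\}&=\psi\{\phi,X\}+X\{\phi,\psi\}+\{\phi,\psi,X\}.\end{aligned}\tag{3}$$
Note that $\overline{\{\phi,\psi\}}=-\{\bar\phi,\bar\psi\}$, and that $b-\bar pU$ is antiholomorphic. For holomorphic $\phi,\psi$ and arbitrary $X$,
$$\begin{gathered}P(\bar\psi X)=P(\bar\psi PX),\qquad P(b\bar\psi)=P(\bar pU\bar\psi),\\ \{\phi,\psi\}=0,\qquad P\{\phi,X\}=P(\phi\,\partial\bar PX).\end{gathered}\tag{4}$$

For holomorphic $u,v$ and arbitrary $X$, set
$$\mathcal Dv=PD_tv,\qquad \mathcal D'u=u_t+\partial P(bu),\qquad \tilde DX=D_tX-\bar p\{U,X\}.$$
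Then $\partial\mathcal D=\mathcal D'\partial$, and $\tilde D=D_t$ on holomorphic functions. Since $\mathcal DPX=PD_tX-P(b\,\partial\bar PX)$, (4) gives $\mathcal DP=P\tilde D$. With (3), this yields the product rule
$$\mathcal DP(XX')=P\big(X\tilde DX'+X'\tilde DX-\bar p\{U,X,X'\}\big).\tag{5}$$

Let $u$ be holomorphic and $f=pu$. By (1), $Z_{\alpha t}+(bZ_\alpha)_\alpha=V_\alpha$. Therefore
$$Z_\alpha D_tf+fV_\alpha=u_t+(bu)_\alpha=\mathcal D'u+\partial\bar P(\bar Uf)=\mathcal D'u+f\bar U_\alpha-\{f,\bar U\}.$$
Solving for $D_tf$ and conjugating, we get
$$D_tf=p\,\mathcal D'u-p\{f,\bar U\}+\tfrac{i\gamma}2Yf,\qquad \tilde D\bar f=\bar p\,\overline{\mathcal D'u}-\tfrac{i\gamma}2\bar Y\bar f.\tag{6}$$

**Lemma 2.** *For holomorphic $u$,*
$$\mathcal DP(|p|^2u)=P\big(|p|^2\mathcal D'u+\bar p\,S(pu)\big),\qquad Sf:=\{f,p,\bar U\}-\{f,\bar p,U\}-\gamma(\Im Y)f.\tag{7}$$

*Proof.* Taking $u=1$ in (6) gives $\tilde D\bar p=\bar p\,[\partial\bar P(p\bar U)-\frac{i\gamma}2\bar Y]$. Apply (5) to $\bar pf$, where $f=pu$:
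$$\mathcal DP(\bar pf)=P\,\bar p\big[p\,\mathcal D'u-p\{f,\bar U\}+f\,\partial\bar P(p\bar U)-\gamma(\Im Y)f-\{f,\bar p,U\}\big].$$
By (4), we may replace $f\,\partial\bar P(p\bar U)$ here by $\{f,p\bar U\}=p\{f,\bar U\}+\{f,p,\bar U\}$. ∎

Define $Q$ by $Q_\alpha=RZ_\alpha$. Equations for $Q$, and for the potentials $r,v$ below, are understood modulo functions of time. The real part of $\partial D_tQ=Z_\alpha D_tR+RV_\alpha$ gives Bernoulli's law
$$\Re D_tQ+g\Im W-\gamma\Im Q=\tfrac12|R|^2.\tag{8}$$
Put $\mathcal A=a|p|^2$. The next lemma uses the classical good unknowns; compare [5, 8].

**Lemma 3.** *For two solutions $\mathbf x,\mathbf x'$, let*
$$(w,\rho,q,\dot b)=(W'-W,\ R'-R,\ Q'-Q,\ b'-b),\qquad \zeta=\Im(w\bar Z_\alpha),\qquad r=q-Rw.$$
*Then $r_\alpha=Z'_\alpha\rho-R_\alpha w$, and*
$$\zeta_t+(b\zeta)_\alpha+\Im r_\alpha=h_1,\qquad \Re(D_tr+i\gamma r)+\mathcal A\zeta=h_2,\tag{9}$$
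*where $h_1=\Im\big(w_\alpha(\rho-\dot b\bar Z_\alpha)\big)$ and $h_2=\frac12|\rho|^2-\dot b\,\Re(\rho Z'_\alpha)$.*

*Proof.* The formula for $r_\alpha$ is immediate, and (1) gives
$$D_tw=\bar\rho+\gamma\Im w-\dot bZ'_\alpha .$$
For the first equation, insert this and $\bar V_\alpha=R_\alpha+\gamma\Im Z_\alpha$ in $\zeta_t+(b\zeta)_\alpha=\Im(\bar Z_\alpha D_tw+w\bar V_\alpha)$.

For the second, subtract the two copies of (8):
$$\Re(D_tq+\dot bR'Z'_\alpha)+g\Im w-\gamma\Im q=\Re(R\bar\rho)+\tfrac12|\rho|^2 .$$
Now substitute $q=r+Rw$ and use $\Re(wD_tR)=-g\Im w+\mathcal A\zeta+\gamma\Im R\,\Re w$. ∎

Take $\mathbf x'=\mathbf x(\cdot+h)$, divide by $h$, and let $h\to0$. This shows that $(\zeta,r)=(\Im\mathbf W,R)$ solves (9) with $h_1=h_2=0$.

**Lemma 4.** *Let $\zeta$ be real and $r$ holomorphic, and suppose (9) holds with arbitrary real sources. Let $u,F$ be holomorphic with $\Im u=-\zeta$, $\Im F=-h_1$ and $\Re\langle u\rangle=\Re\langle F\rangle=0$. Set*
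$$f=pu,\qquad v=r+P(U\bar f).$$
*Then*
$$\mathcal D'u-v_\alpha=F,\qquad (\mathcal D+i\gamma)v+iP(\mathcal Au)=K,\tag{10}$$
*where*
$$K=P\,\bar p\big[\mathcal C(U,\bar U)f-\mathcal C(U,U)\bar f+i\gamma U\bar f+U\bar F\big]+2Ph_2.\tag{11}$$

*Proof.* The first equation in (9) says $\Im(u_t+(bu)_\alpha-r_\alpha-F)=0$. Project it and use $P(b\bar u)=P(U\bar f)$ to get the first equation in (10). Applying $2P$ to the second equation in (9) gives
$$\mathcal Dr=-i\gamma r-P(\bar pU\bar r_\alpha)-iP(\mathcal Au)+iP(\mathcal A\bar u)+2Ph_2 .$$

Since $D_tW=V-b$, (1) shows that $D_tU=-iap-\frac{i\gamma}2\bar YU$ modulo antiholomorphic functions. So (5) and (6) give
$$\mathcal DP(U\bar f)=P\big[-i\mathcal A\bar u+\bar pU(\bar v_\alpha+\bar F)-i\gamma\bar YU\bar f-\bar p\,\mathcal C(U,U)\bar f\big].$$
Add the last two displays. The terms $\mathcal A\bar u$ cancel. It remains to observe that
$$P\big(\bar pU(\bar v-\bar r)_\alpha\big)=P\big(\bar p\{U,\bar Uf\}\big)=P\big(\bar p\,\mathcal C(U,\bar U)f\big),$$
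and that $r+P(\bar YU\bar f)=v-P(\bar pU\bar f)$. ∎

## 3. Elementary estimates

Below, Lebesgue exponents $q$ belong to $\{2,\infty\}$, and $[\phi]$ is the $C^{1/2}$ Hölder seminorm. A function has *frequency $\lesssim\lambda$* if its spectrum lies in $|\xi|\le C\lambda$.

**Summation.** If $X^\lambda$ has frequency $\lesssim\lambda$ and $\sigma>0$, then
$$\Big\|\sum X^\lambda\Big\|_{H^\sigma}^2\lesssim\sum\lambda^{2\sigma}\|X^\lambda\|_2^2,\qquad \Big[\sum X^\lambda\Big]\lesssim\sup\lambda^{1/2}\|X^\lambda\|_\infty.\tag{12}$$
The first bound also holds with $(B^\sigma,L^\infty)$ in place of $(H^\sigma,L^2)$.

**Holomorphic factors.** Let $\psi$ be holomorphic. The part of $P(\bar\psi X)$ at frequencies $|\xi|\ge c$ depends only on the frequencies $|\xi|\ge c$ of $X$. Summing over dyadic $c$ gives, for $\sigma>0$,
$$\|P(\bar\psi X)\|\lesssim\|\psi\|_\infty\|X\|\quad\text{in }H^\sigma,\text{ in }\dot H^\sigma,\text{ and for }[\,\cdot\,],\tag{13}$$
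$$\|P(\bar\psi X)\|_{H^\sigma}\lesssim\|\psi\|_2\|X\|_{B^\sigma}.\tag{14}$$
Taking $\psi=p$ and $\psi=Z_\alpha$ shows that $\|P(\bar pX)\|\sim\|PX\|$ in the norms of (13). In particular $[b]\lesssim1$. By duality, multiplication by $p$ or $Z_\alpha$ is bounded on holomorphic functions in $\dot H^{-1/2}$.

**The operator $\partial P$.** On functions with spectrum in $[-C\lambda,\infty)$, $\partial P$ is convolution with a kernel of size $\lambda^2(1+\lambda|h|)^{-2}$. Indeed, its symbol can be replaced by $i\xi 1_{\xi<0}\chi(\xi/C\lambda)$, whose second derivative is a finite measure. For such $X$, and for $\phi$ of frequency $\lesssim\lambda$, it follows that
$$\|\partial PX\|_q\lesssim\lambda\|X\|_q,\qquad \|[\partial P,\phi]X\|_q\lesssim\lambda^{1/2}[\phi]\,\|X\|_q.\tag{15}$$
Both outputs have frequency $\lesssim\lambda$.

**Brackets.** For $0<\sigma<1$ we have $\int\|\delta_h\phi\|_\infty^2|h|^{-1-2\sigma}dh\lesssim\|\phi\|_{B^\sigma}^2$. By Cauchy–Schwarz,
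$$\|\{\phi,\psi\}\|_\infty\lesssim\|\phi\|_{B^\sigma}\|\psi\|_{B^{1-\sigma}}.\tag{16}$$
Also
$$\int\frac{\min(1,\mu|h|)\min(1,\nu|h|)}{h^2}\,dh\lesssim I(\mu,\nu):=\min(\mu,\nu)^{7/8}\max(\mu,\nu)^{1/8}.\tag{17}$$
Suppose $\phi,\psi$ have frequencies $\lesssim\mu$ and $\lesssim\nu$. By (17), each of $\{\phi,\psi\}$, $\{\phi,\psi,X\}$ and $\mathcal C(\phi,\psi)X$ is bounded in $L^q$ by $I(\mu,\nu)$ times the product of the norms of its arguments. Any one argument may be placed in $L^q$, with the others in $L^\infty$.

**Dyadic sizes.** For $\lambda\ge2$ set
$$e_\lambda(q)=\|\mathbf W_\lambda\|_q+\|Y_\lambda\|_q+\lambda^{1/2}\|R_\lambda\|_q .$$
Set $e_1(\infty)=1$ and $e_1(2)=N_0$, and abbreviate $e_\lambda=e_\lambda(\infty)$. The composition estimates for $Y=\mathbf W/(1+\mathbf W)$ give
$$e_\lambda\lesssim1,\qquad \sum\lambda^{1/2}e_\lambda^2\lesssim\kappa^2,\qquad \sum\lambda^{2s}e_\lambda(2)^2\lesssim N_s^2\quad(s\ge0).$$
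Moreover $\|U_\lambda\|_q\lesssim\lambda^{-1/2}e_\lambda(q)$ unless $(\lambda,q)=(1,2)$. Since $I(\mu,\nu)\mu^{-1/4}\nu^{-3/4}\le\min(\mu/\nu,\nu/\mu)^{1/8}$, Schur's test gives
$$\sum_{\mu,\nu}I(\mu,\nu)\,\nu^{-1/2}e_\mu e_\nu\lesssim\kappa^2.\tag{18}$$

**Double commutators.** Let $\phi,\psi$ be among $U,\bar U,W,\bar W$. Let $\mathcal C^\lambda$ be the sum of $\mathcal C(\phi_\mu,\psi_\nu)$ over $\max(\mu,\nu)=\lambda$. This operator kills frequencies $|\xi|>4\lambda$, because $\partial P$ acts as $\partial$ or as $0$ on each half-line. Together with (18), this gives
$$\mathcal C^\lambda X=\mathcal C^\lambda X_{\le8\lambda},\qquad \sum_\lambda\lambda^{1/2}\|\mathcal C^\lambda\|_{L^q\to L^q}\lesssim\kappa^2.\tag{19}$$
Sum over $\lambda$, using $\|\partial b_{\le8\lambda}\|_\infty\lesssim\lambda^{1/2}[b]$. We obtain
$$\|\mathcal C(\phi,\psi)X\|_{H^{1/2}}\lesssim\kappa^2\|X\|_2,\qquad \|\mathcal C(\phi,\psi)b_\alpha\|_\infty\lesssim\kappa^2.\tag{20}$$

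**The coefficient $a$.** Define $a^{\le\lambda}=\sum_{\mu\le\lambda}a^\mu$ by evaluating (2) at $\mathbf x_{\le\lambda}$, and define $G^\lambda$ likewise. For $\lambda\ge2$, (17) gives
$$\|G^\lambda\|_q\lesssim\lambda^{-1/2}e_\lambda(q),\qquad \|a^\lambda\|_q\lesssim e_\lambda(q)\sum_{\mu\le\lambda}(\mu/\lambda)^{3/8}e_\mu\lesssim\min(1,\kappa\lambda^{-1/4})\,e_\lambda(q).\tag{21}$$

**Lemma 5.** *We have $\mathcal A\sim1$, $\ \|a\|_{B^{1/4}}+\|\mathcal A\|_{B^{1/4}}\lesssim\kappa$, $\ [a^{\le\lambda}]\lesssim\kappa^2$, and*
$$\|D_t\mathcal A-b_\alpha\mathcal A\|_\infty\lesssim\kappa^2 .$$

*Proof.* The first three claims follow from (16), (21), (12) and the product estimate in $B^{1/4}$. By (6) with $u=1$, and by (16),
$$D_t\log|p|^2-b_\alpha=-2\Re\{p,\bar U\}-\gamma\Im Y=O(\kappa^2).$$
It remains to bound $D_ta$. The term $D_tR$ is bounded. For $\phi=U$ or $W$, differentiation under the integral gives
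$$D_t\{\phi,\bar\phi\}=\{D_t\phi,\bar\phi\}+\{\phi,D_t\bar\phi\}+\mathcal C(\phi,\bar\phi)b_\alpha-\frac i\pi\int\frac{|\delta_h\phi|^2\,\delta_hb}{h^3}\,dh .$$
The last term is $O([b]\|\phi\|_{B^{3/4}}^2)=O(\kappa^2)$, and (20) bounds the third. By (1), $D_t\phi$ is a constant multiple of $b$ plus a function of size $O(\kappa)$ in $B^{1/4}$. The latter is handled by (16). Finally,
$$|\{b,\bar\phi\}|\lesssim[b]\int|h|^{-3/2}\|\delta_h\phi\|_\infty\,dh\lesssim\kappa.\qquad∎$$

## 4. The basic energy estimate

Let $\mathcal E(u,v)^2=\int\mathcal A|u|^2\,d\alpha+\|v\|_{\dot H^{1/2}}^2$.

**Proposition 6.** *Holomorphic solutions of (10), with arbitrary $F$ and $K$, satisfy*
$$\frac d{dt}\mathcal E\lesssim\kappa^2\mathcal E+\|F\|_2+\|K\|_{\dot H^{1/2}}.\tag{22}$$
*Solutions of (9) satisfy*
$$\|(\zeta,r)(t)\|_{L^2\times\dot H^{1/2}}\lesssim e^{C\int_0^t\kappa^2}\Big(\|(\zeta,r)(0)\|_{L^2\times\dot H^{1/2}}+\int_0^t\|(h_1,h_2)\|_{L^2\times\dot H^{1/2}}\Big).\tag{23}$$

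*Proof.* Use $|D|v=iv_\alpha$ and $u_t=v_\alpha+F-(bu)_\alpha+\partial\bar P(\bar Uf)$, where $f=pu$. The terms $bv_\alpha$ and $i\gamma v$ contribute nothing to the energy, and the terms coupling $u$ with $v$ cancel. What remains is
$$\frac12\frac d{dt}\mathcal E^2=\frac12\int(D_t\mathcal A-b_\alpha\mathcal A)|u|^2+\Re\int\overline{\bar P(\mathcal Au)}\;\partial\bar P(\bar Uf)+\Re\int\big(\mathcal A\bar uF+\overline{iv_\alpha}\,K\big).$$
Lemma 5 bounds the first integral. By (14), the second is at most
$$\|\bar P(\mathcal Au)\|_{H^{1/4}}\|\bar P(\bar Uf)\|_{H^{3/4}}\lesssim\kappa^2\|u\|_2^2 .$$
This proves (22).

In Lemma 4, (14) gives $\|v-r\|_{H^{1/2}}\lesssim\|u\|_2$. Hence $\mathcal E(u,v)\sim\|\zeta\|_2+\|r\|_{\dot H^{1/2}}$, with no smallness needed. By (13), (14) and (20), the source (11) satisfies
$$\|K\|_{\dot H^{1/2}}\lesssim\kappa^2\|u\|_2+\|h_1\|_2+\|h_2\|_{\dot H^{1/2}} .$$
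Gronwall's inequality now gives (23). ∎

## 5. Higher norms

Write $X\in\mathcal O(m)$ if $X=\sum_\lambda X^\lambda$, where $X^\lambda$ has frequency $\lesssim\lambda$ and
$$\|X^\lambda\|_q\lesssim\lambda^me_\lambda(q)\qquad(q=2,\infty).$$
Put $X^{<\lambda}=\sum_{\mu<\lambda}X^\mu$. All the series below converge rapidly, because the solution is smooth.

**Lemma 7.** *Let $X\in\mathcal O(m)$. Then:*

- (a) $\|X\|_{H^\sigma}\lesssim N_{m+\sigma}$, *if $m\ge0$ and $\sigma>0$;*
- (b) $\partial P(\bar pX)\in\mathcal O(m+1)$;
- (c) $pX,\ \bar pX\in\mathcal O(m)$, *if $m>0$;*
- (d) $SX\in\kappa^2\mathcal O(m)$, *if $m\ge0$;*
- (e) $[\partial P,a]X\in\kappa^2\mathcal O(m+\frac12)$, *if $m\ge1$.*

*Proof.* Parts (a) and (b) follow from (12) and (15). For (c), write
$$pX=\sum_\lambda\big(p_{\le\lambda}X^\lambda-Y_\lambda X^{<\lambda}\big)$$
and use $\|X^{<\lambda}\|_\infty\lesssim\lambda^m$. When $m=0$ we have $\|X^{<\lambda}\|_\infty\lesssim\kappa$, so this also handles the term $(\Im Y)X$ in (d).

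For the triple brackets in (d), expand $X$, $Y$ and $U$ into pieces. Group the terms by their largest index $\lambda$, breaking ties in favor of $X$ or $Y$. Place that factor in $L^q$ and apply (17) to the other two, whose indices are $\mu,\nu\le\lambda$. In all three cases the term is bounded by
$$\lambda^me_\lambda(q)\,I(\mu,\nu)\,\nu^{-1/2}e_\mu e_\nu .$$
When the largest index is that of $U$, this uses $\lambda^{-1/2}\le\nu^{-1/2}$. Now sum by (18).

For (e), write
$$[\partial P,a]X=\sum_\lambda\big([\partial P,a^{\le\lambda}]X^\lambda+[\partial P,a^\lambda]X^{<\lambda}\big).$$
The first term is bounded by (15) and Lemma 5. The second has $L^q$ norm $\lesssim\lambda\|a^\lambda\|_q\|X^{<\lambda}\|_\infty$. Here we use (21) and $\|X^{<\lambda}\|_\infty\lesssim\kappa\lambda^{m-1/4}$. ∎

**Proposition 8.** *For every integer $n\ge0$, a smooth solution on $[0,T]$ satisfies $N_n(t)\le CN_n(0)$. For $n\le1$, $C$ depends only on $\sup\beta$ and $\int_0^T\kappa^2$. For $n\ge2$ it may also depend on $n$ and $\sup N_{3/4}$.*

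*Proof.* The case $n=0$ is (23) applied to $(\Im\mathbf W,R)$. Let $n\ge1$. Lemma 4 turns this same pair into
$$u_0=-\mathbf W,\qquad f=pu_0=-Y,\qquad v_0=R-P(U\bar Y).$$
Define
$$u_{j+1}=\partial P(|p|^2u_j),\qquad v_{j+1}=P(|p|^2\partial v_j).$$
We have $f\in\mathcal O(0)$. Also $\partial v_0=\sum_\lambda\partial P(\bar pU_\lambda)+\frac{i\gamma}2\mathbf W\in\mathcal O(\frac12)$ by (15), with (13) giving the $L^2$ bound at $\lambda=1$. So Lemma 7 shows that
$$u_j,\ pu_j\in\mathcal O(j),\qquad \partial v_j\in\mathcal O(j+\tfrac12).$$
By (a), (c) and (13), $\mathcal E_n:=\mathcal E(u_n,v_n)\lesssim N_n$.

*Step 1: recursion for the sources.* Let $F_j,K_j$ be the sources in (10) for $(u_j,v_j)$, and set
$$E_j=\partial(\mathcal D+i\gamma)v_j+iau_{j+1}.$$
Then $F_0=0$, and Lemma 2 gives
$$\begin{aligned}F_{j+1}&=\partial P\,\bar p\,[\,pF_j+S(pu_j)\,],\\ K_{j+1}&=P\,\bar p\,[\,pE_j+S(p\,\partial v_j)\,],\\ E_{j+1}&=\partial K_{j+1}-i[\partial P,a](|p|^2u_{j+1}).\end{aligned}$$
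Suppose that $E_0\in\kappa^2\mathcal O(\frac12)$. By Lemma 7 and induction, the expressions in square brackets in the first two lines lie in $\kappa^2\mathcal O(j)$ and $\kappa^2\mathcal O(j+\frac12)$, respectively. For $j=n-1$, estimate them in $H^1$ and $H^{1/2}$ and apply (13). This gives
$$\|F_n\|_2+\|K_n\|_{H^{1/2}}\lesssim\kappa^2N_n .$$
Hence $\frac d{dt}\mathcal E_n\lesssim\kappa^2N_n$ by (22).

*Step 2: $E_0\in\kappa^2\mathcal O(\frac12)$.* By (11),
$$E_0=\partial P\Big(\bar p\sum_{\mu,\lambda}H_{\mu\lambda}\Big)+ia\,\partial P(\bar pf)+i\gamma\sum_\lambda\partial P(\bar p\bar fU_\lambda),$$
where
$$H_{\mu\lambda}=-ia^\mu f_\lambda+\mathcal C^\mu(U,\bar U)f_\lambda-\mathcal C^\mu(U,U)\bar f_\lambda .$$
The last sum in $E_0$ lies in $\mathcal O(\frac12)$ by (15). For its $L^2$ bound at $\lambda=1$, place $f$ in $L^2$.

For $\mu>\lambda$, (2) gives
$$H_{\mu\lambda}=-iG^\mu f_\lambda+\sum_{\max(\nu,\nu')=\mu}\big(\{U_\nu,\bar U_{\nu'},f_\lambda\}-\{U_\nu,U_{\nu'},\bar f_\lambda\}\big).$$
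By (21), (17) and (18), the sum over $\lambda<\mu$ has $L^q$ norm $\lesssim\kappa^2\mu^{-1/2}e_\mu(q)$.

For $\mu\le\lambda$, (19) shows that the $\mathcal C^\mu$ terms vanish unless $\mu\sim\lambda$. It then bounds them by $\kappa^2\lambda^{-1/2}e_\lambda(q)$. Therefore
$$\sum_{\mu,\lambda}H_{\mu\lambda}+i\sum_\lambda a^{\le\lambda}f_\lambda\in\kappa^2\mathcal O(-\tfrac12).$$
So, modulo $\kappa^2\mathcal O(\frac12)$,
$$E_0=-i\sum_\lambda[\partial P,a^{\le\lambda}](\bar pf_\lambda)+i\sum_\lambda a^\lambda\sum_{\mu<\lambda}\partial P(\bar pf_\mu).$$
The first sum lies in $\kappa^2\mathcal O(\frac12)$ by (15) and Lemma 5. So does the second, by (15), (21) and $\sum_{\mu<\lambda}\mu e_\mu\lesssim\kappa\lambda^{3/4}$.

*Step 3: coercivity.* We claim that $N_n\lesssim\mathcal E_n+N_{n-1/8}$. By (13) and the composition estimate,
$$\|\mathbf W\|_{H^n}\lesssim\|Y\|_{H^n}\lesssim\|u_1\|_{H^{n-1}}+N_0,\qquad \|R\|_{\dot H^{n+1/2}}\lesssim\|\partial v_0\|_{H^{n-1/2}}+N_{n-1/2}.$$
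Let $X$ be $u_j$ with $1\le j<n$, or $\partial v_j$ with $0\le j<n$. Let $m$ be $j$ or $j+\frac12$ accordingly, and put $\sigma=n-m$. By (13) and (a),
$$\|pX\|_{H^\sigma}\lesssim\|P(|p|^2X)\|_{\dot H^\sigma}+N_{n-1/8}.$$
The first term on the right is a norm of $u_{j+1}$ or $v_{j+1}$. So the claim follows by iteration in $j$ once we show
$$\|X\|_{H^\sigma}\lesssim\|pX\|_{H^\sigma}+\mathcal E_n+N_{n-1/8}.$$

If $n=1$, then $X=\partial v_0$. Since $p$ and $X$ are holomorphic,
$$\|(pX)_{<\lambda}\|_\infty\lesssim\|X_{\le\lambda}\|_\infty\lesssim\lambda^{1/2}[v_0]\lesssim\lambda^{1/2}.$$
Split the product $X=Z_\alpha\cdot pX$ as in the proof of (c). This gives $\|X\|_{H^{1/2}}\lesssim\|pX\|_{H^{1/2}}+\|\mathbf W\|_{H^1}$, and we already know that $\|\mathbf W\|_{H^1}\lesssim\mathcal E_1+N_0$.

If $n\ge2$, constants may depend on $N_{3/4}$. For $\sigma=\frac12$, use that $H^{3/4}$ multiplies $H^{1/2}$. For $\sigma\ge1$, the tame product estimate gives $\|X\|_{H^\sigma}\lesssim\|pX\|_{H^\sigma}+N_\sigma\|X\|_\infty$. By (a) and interpolation,
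$$N_\sigma\|X\|_\infty\lesssim N_\sigma N_{m+5/8}\lesssim N_{3/4}N_{n-1/8}.$$

This proves the claim. Interpolation improves it to $N_n\lesssim\mathcal E_n+N_0$, and Step 1 and Gronwall's inequality finish the proof. ∎

## 6. Differences of solutions

The data in Theorem 1 need not be square integrable, so we need a second weak norm. Put $\mathcal L_1=L^\infty\cap\dot H^1$, $\mathcal L_2=L^4\cap\dot H^{1/2}$, and
$$\|\mathbf x\|_*=\|W\|_{\mathcal L_1+L^2}+\|R\|_{\mathcal L_2+H^{-1/2}}\sim\|\mathbf x_{\le1}\|_{\mathcal X^0}+|\mathbf x-\mathbf x_{\le1}| .$$

System (1) can be written as
$$\begin{aligned}W_t+R&=2\Re P(\bar YU)+\Re\langle YV\rangle-b\mathbf W,\\ R_t+i\gamma R&=-bR_\alpha+iaY-i(a-g-\gamma\Re R).\end{aligned}\tag{24}$$
For admissible $\mathbf x\in\mathcal X^{3/4}$, (13) and (14) give $b\in\mathcal L_1$. They also give, for $\phi=U$ or $W$,
$$\{\phi,\bar\phi\}=2i\Im P(\phi\bar\phi_\alpha)+\langle\phi\bar\phi_\alpha\rangle\in H^{1/2}.$$
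Thus the right sides of (24) are continuous $L^2$-valued functions of such $\mathbf x$, bounded in terms of $\beta$ and $N_{3/4}$.

Write $\Phi_t$ for the solution map. Call a bounded set $\Pi$ of smooth data *$M$-controlled on $[0,T]$* if all its solutions exist smoothly on $[0,T]$, with $\beta\le M$ and $\int_0^T\kappa^2\le M$.

The solutions then stay in a bounded set. Indeed, Proposition 8 bounds every $N_n$, (24) bounds $W$ and $R$ in $L^2$, and the projection of (8) bounds $Q$ in $\dot H^{1/2}$. By Theorem A, $(M-1)$-control on $[0,T']$ therefore implies $M$-control on $[0,T'+\epsilon]$, with $\epsilon$ independent of $T'$. We record the consequence.

> **Bootstrap.** Suppose $\beta\le M-1$ on $\Pi$, and $M$-control implies $(M-1)$-control on every interval $[0,T']\subset[0,T]$. Then $\Pi$ is $M$-controlled on $[0,T]$.

**Proposition 9.** *On an $M$-controlled set, $\Phi_t$ is continuous for the norm $|\cdot|$. If the segment joining $\mathbf x$ and $\mathbf x'$ is $M$-controlled, then*
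$$|\Phi_t\mathbf x'-\Phi_t\mathbf x|\le C(M)\,|\mathbf x'-\mathbf x|,\tag{25}$$
$$\|\Phi_t\mathbf x'-\Phi_t\mathbf x\|_*\le C(M,M')\,\|\mathbf x'-\mathbf x\|_*.\tag{26}$$
*Here $M'$ bounds the $\mathcal X^{3/4}$ norms of the solutions with data on the segment.*

*Proof.* Take two solutions with data in an $M$-controlled set $\Pi$. Use the notation of Lemma 3 and put $d=|(w,\rho)|$.

Since $\Im(pw)=|p|^2\zeta$ and $\Re\langle pw\rangle=0$, we have $\|w\|_2\sim\|\zeta\|_2$. By holomorphy, the part of $R_\alpha w$ at frequency $2^k$ involves only frequencies $\lesssim2^k$ of $R$. Hence
$$\|R_\alpha w\|_{\dot H^{-1/2}}^2\lesssim\sum_{k\in\mathbb Z}2^{-k}\|\chi(2^{-k}D)R_\alpha\|_\infty^2\|w\|_2^2\lesssim\|R\|_{B^{1/2}}^2\|w\|_2^2 .$$
As $r_\alpha=Z'_\alpha\rho-R_\alpha w$, it follows that $d\sim\|\zeta\|_2+\|r\|_{\dot H^{1/2}}$, with constants depending only on $M$.

The solutions stay in a bounded set, so interpolation gives
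$$\|h_1\|_2+\|h_2\|_{H^1}\le C_\Pi\big(\|w\|_{H^2}+\|\rho\|_{H^1}\big)^2\le C_\Pi d^{3/2}.$$
Since $d\le C_\Pi$, (23) and Gronwall's inequality give $d(t)\le C_\Pi d(0)$. This proves continuity. Applying (23) again gives
$$d(t)\le C(M)d(0)+C_\Pi d(0)^{3/2}.$$
Divide the segment into $k$ equal parts, add these inequalities, and let $k\to\infty$. This proves (25).

On $\mathbb T$ the two norms are equivalent, so we prove (26) on $\mathbb R$. Constants may now depend on $M'$. The function $u=-2iP\zeta$ satisfies
$$u=-w-2iP\Im(w\bar{\mathbf W}),\qquad pw=-u+2iP\big((|p|^2-1)\zeta\big).$$
Multiplication by an $H^{3/4}$ function maps $\mathcal L_1+L^2$ into $L^2$, and $\mathcal L_2+H^{-1/2}$ into $H^{-1/2}$. Multiplication by $R_\alpha\in L^2\cap L^4$ maps $\mathcal L_1+L^2$ into $H^{-1/2}$. Hence $\|(w,\rho)\|_*\sim\|(u,r_\alpha)\|_*$.

Let $(u^0,r^0)$ solve the constant coefficient system
$$u^0_t=r^0_\alpha,\qquad r^0_t+i\gamma r^0+igu^0=0,$$
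with data $(u,r)_{\le1}(0)$. By Bernstein's inequality its generator is bounded on these frequencies, so
$$\|u^0(t)\|_{\mathcal L_1}+\|r^0_\alpha(t)\|_{\mathcal L_2}\lesssim\ell:=\|(w,\rho)(0)\|_* .$$
Put $\zeta^0=-\Im u^0$. Then $(\zeta-\zeta^0,r-r^0)$ has initial size $O(\ell)$ in $L^2\times\dot H^{1/2}$. It solves (9) with the additional sources
$$-(b\zeta^0)_\alpha,\qquad -b\,\Re r^0_\alpha-(\mathcal A-g)\zeta^0 .$$

These sources are also $O(\ell)$ in $L^2\times\dot H^{1/2}$. Indeed, $b\in\mathcal L_1$, and $\mathcal A-g$ lies in the algebra $\mathcal L_2\cap L^\infty$. Moreover
$$\|\phi\psi\|_{\dot H^{1/2}}\lesssim\|\phi\|_{\mathcal L_1}\|\psi\|_{\mathcal L_2}.$$
This follows from the difference formula for the $\dot H^{1/2}$ norm and the pointwise bound $\int h^{-2}|\delta_h\phi|^2dh\lesssim\|\phi\|_\infty\,\mathcal M\phi_\alpha$, where $\mathcal M$ is the maximal operator.

Now (23) gives $\|(w,\rho)(t)\|_*\le C(M,M')\ell+C_\Pi d(0)^{3/2}$. Subdividing as before proves (26). ∎

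## 7. Proof of Theorem 1

For smooth $\mathbf x$, let $\Pi_\Lambda(\mathbf x)$ consist of $\mathbf x$ and the segments $[\mathbf x_{\le\lambda},\mathbf x_{\le2\lambda}]$ with $\lambda\ge\Lambda$. This is a bounded set. For $s\ge3/4$, put
$$n=\lfloor s\rfloor+1,\qquad c_\lambda=\lambda^{s-n}N_n(\mathbf x_{\le2\lambda}),\qquad \tau^s_\Lambda(\mathbf x)=\Big(\sum_{\lambda\ge\Lambda}c_\lambda^2\Big)^{1/2}.$$
The seminorms $\tau^s_\Lambda$ are $O(N_s)$. As $\Lambda\to\infty$ they tend to zero, uniformly on compact subsets of $\mathcal X^s$.

**Lemma 10.** *If $\Pi_\Lambda(\mathbf x)$ is $M$-controlled on $[0,T]$, then for $\mathbf y\in\Pi_\Lambda(\mathbf x)$ and $t\le T$,*
$$\|\Phi_t\mathbf y-\Phi_t\mathbf x_{\le\Lambda}\|_{\mathcal X^s}\le C\tau^s_\Lambda(\mathbf x),\qquad N_n(\Phi_t\mathbf x_{\le\Lambda})\le C\Lambda^{n-s}N_s(\mathbf x).$$
*For $s=3/4$, $C=C(M)$. In general $C$ may also depend on $s$ and on a bound for $N_{3/4}$ along these solutions.*

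*Proof.* The second bound is Proposition 8. Let $\mathbf d^\lambda$ be the difference of two solutions with data on $[\mathbf x_{\le\lambda},\mathbf x_{\le2\lambda}]$. By (25) and Proposition 8,
$$|\mathbf d^\lambda|\lesssim\lambda^{-s-1}c_\lambda,\qquad N_n(\mathbf d^\lambda)\lesssim\lambda^{n-s}c_\lambda .$$
Its dyadic pieces therefore satisfy
$$\|(\mathbf d^\lambda)_\mu\|_{\mathcal X^s}\lesssim\min\big((\mu/\lambda)^{s+1},(\lambda/\mu)^{n-s}\big)\,c_\lambda .$$
Telescope over $\lambda\ge\Lambda$ and apply Schur's test. The endpoint $\mathbf y=\mathbf x$ follows from the continuity in Proposition 9. ∎

We also use the following stability property, which comes from (16) and the Neumann series for $p$. If $\mathbf x$ is admissible with $\beta(\mathbf x)\le M$, and $\|\mathbf y-\mathbf x\|_{\mathcal X^{5/8}}$ is small in terms of $M$, then $\mathbf y$ is admissible with $\beta(\mathbf y)\le M+1$.

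**Step 1: uniform lifespan.** Let $\mathbf x$ be smooth and admissible with $\beta+\|\mathbf x\|_{\mathcal X^{3/4}}\le M_0$. The set $\Pi_\Lambda(\mathbf x)$ lies within $O(\Lambda^{-1/8}M_0)$ of $\mathbf x$ in $\mathcal X^{5/8}$. Fix $\Lambda=\Lambda(M_0)$ so that $\beta\le M_0+1$ on this set, and put $M=M_0+3$.

Suppose the set is $M$-controlled on $[0,T']$. By Lemma 10 and (24), its solutions $\mathbf y(t)$ satisfy
$$\|\mathbf y(t)\|_{\mathcal X^{3/4}}+\|\partial_t\mathbf y(t)\|_*\le C(M_0).$$
Interpolation gives $\|\mathbf y(t)-\mathbf y(0)\|_{\mathcal X^{5/8}}\le C(M_0)t^{1/14}$. Also $\int_0^t\kappa^2\le C(M_0)t$. So the set is $(M-1)$-controlled if $T'\le T(M_0)$.

By the bootstrap, it is $M$-controlled on $[0,T(M_0)]$. Lemma 10 then gives $N_s(\Phi_t\mathbf x)\le C(M_0,s)N_s(\mathbf x)$.

**Step 2: existence and continuous dependence.** Step 1, with $M_0+2$ in place of $M_0$, applies to all smooth data in a small $\mathcal X^{3/4}$ ball around $\mathbf x_0$. Let $\mathbf x^k$ be smooth data in this ball that converge in $\mathcal X^s$. By (26), their solutions are Cauchy for $\|\cdot\|_*$, uniformly in time.

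For any $\Lambda'\ge\Lambda$, Lemma 10 gives
$$\|(\Phi_t\mathbf x^k)_{>\mu}\|_{\mathcal X^s}\lesssim\tau^s_{\Lambda'}(\mathbf x^k)+(\Lambda'/\mu)^{n-s}N_s(\mathbf x^k).$$
Choosing first $\Lambda'$ and then $\mu$ large makes this small, uniformly in $k$ and $t$. So the solutions are Cauchy in $C([0,T];\mathcal X^s)$.

Thus $\Phi$ extends continuously to all $\mathcal X^s$ data in the ball. The limits are admissible and solve (24). The bound on $N_s$, estimate (26), and the local semigroup law all pass to the limit.

**Step 3: uniqueness.** We use the standard argument for Lipschitz semigroups; compare [4]. By (24), any solution $\mathbf y\in C([0,T];\mathcal X^{3/4})$ is $C^1$ for $\|\cdot\|_*$, with derivative determined by its value. Hence
$$\|\mathbf y(t'+h)-\Phi_h\mathbf y(t')\|_*=o(h)\qquad(h\downarrow0).$$
For small $t$, (26) now shows that the continuous function $t'\mapsto\Phi_{t-t'}\mathbf y(t')$ has zero right derivative on $[0,t)$. It is therefore constant, and $\mathbf y(t)=\Phi_t\mathbf y(0)$. Local uniqueness gives uniqueness on $[0,T]$.

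**Step 4: continuation.** Let $\mathbf x(t)$ be a solution on $[0,T^*)$ with $\beta$ bounded and $\int_0^{T^*}\kappa^2<\infty$. Since $\kappa\ge1$, $T^*$ is finite. Choose $M$ and $\eta>0$ so that every curve within $\mathcal X^{3/4}$ distance $\eta$ of $\mathbf x(t)$ has $\beta\le M-1$ and $\int\kappa^2\le M-1$.

With $C(M)$ from Lemma 10, choose $\Lambda$ so large that
$$4C(M)\,\tau^{3/4}_\Lambda(\mathbf x(0))<\eta,\qquad \sup_{\lambda\ge\Lambda}\|\mathbf x(0)_{>\lambda}\|_{\mathcal X^{3/4}}<\eta/2 .$$

Fix $T<T^*$, and let smooth data $\mathbf y$ tend to $\mathbf x(0)$ in $\mathcal X^{3/4}$. Apply Steps 1–3 finitely many times. For $\mathbf y$ close enough, $\Phi_t\mathbf y$ is smooth on $[0,T]$, and it tends to $\mathbf x(t)$ in $C([0,T];\mathcal X^{3/4})$.

While $\Pi_\Lambda(\mathbf y)$ is $M$-controlled, Lemma 10 keeps all its solutions within $\eta/2$ of $\Phi_t\mathbf y$. They are then within $\eta$ of $\mathbf x(t)$, so the set is $(M-1)$-controlled. The bootstrap gives $M$-control on $[0,T]$. Applying Lemma 10 and passing to the limit, we get
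$$N_{3/4}(T)\le C(M,\Lambda)\,N_{3/4}(0),$$
with a constant independent of $T$.

By (24), $\|R\|_4$ also stays bounded on $[0,T^*)$. The lifespan in part 1 is therefore uniform for the data $\mathbf x(T)$, and the solution extends past $T^*$ in $\mathcal X^s$. This proves Theorem 1. ∎
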